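\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\ab}{\mathbf{a}}
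\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\def\af{\mathfrak{a}}
\def\cf{\mathfrak{c}}
\def\ef{\mathfrak{e}}
\def\gf{\mathfrak{g}}
\def\hf{\mathfrak{h}}
\def\jf{\mathfrak{j}}
\def\kf{\mathfrak{k}}
\def\lf{\mathfrak{l}}
\def\mf{\mathfrak{m}}
\def\nf{\mathfrak{n}}
\def\qf{\mathfrak{q}}
\def\sfr{\mathfrak{s}}
\def\uf{\mathfrak{u}}
\def\e{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\oline{\overline}

\title[$L^p$ versus $L^\infty$]{$L^p$ versus $L^\infty$ bounds for eigenfunctions characterize real spherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kr\"otz, Sayag and Schlichtkrull bounded the $L^p$-norm of a decaying eigenfunction on a wavefront real spherical space by an $L^\infty$-Sobolev norm, and asked which spaces $Z=G/H$ with $H$ reductive admit such bounds. We answer this question: if $Z$ carries $L^p$-eigenfunctions at all, then the bounds hold if and only if $Z$ is real spherical. The number of derivatives needed is of order $1/p$, and for Riemannian symmetric spaces we determine its critical value.
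\end{abstract}

\maketitle

\section{Introduction}

Given a homogeneous space $Z$ and a decaying eigenfunction $f$ on it, one may ask over how much volume $f$ can spread before the decay sets in. An answer amounts to a bound for an $L^p$-norm of $f$ by a supremum norm. This paper determines the spaces on which such bounds exist and estimates the number of derivatives they cost. Throughout, $G$ is the group of real points of a connected reductive algebraic group, $H$ is the group of real points of an algebraic subgroup, and $Z=G/H$ carries an invariant measure. An \emph{eigenfunction} is a smooth function on $Z$ on which the center $\Zc(\gf)$ of $\U(\gf)$ acts by a character.

We write $L_u$ and $R_u$ for left and right derivatives, and $L_g$ and $R_g$ for translations. For $j\in\N_0$ let $\|f\|_{p;j}=\sum\|L_uf\|_p$, summed over the monomials $u$ of degree $\le j$ in a fixed basis of $\gf$. For $l=j+s$ with $0<s<1$ we use the H\"older norm
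$$\|f\|_{\infty;l}=\|f\|_{\infty;j}+\sup_{Y\in\gf,\ 0<|Y|\le1}|Y|^{-s}\,\|L_{\exp Y}f-f\|_{\infty;j}\,.$$
Let $\vb(z)=\vol(Bz)$ be the volume weight, where $B$ is a compact neighborhood of $1$ in $G$. By Bernstein's Sobolev lemma \cite{B}, for $1\le p<\infty$ and $k>\dim G$,
\begin{equation}\label{ISL}|f(z)|\le C\,\vb(z)^{-1/p}\|f\|_{p;k}\,.\end{equation}
If $H$ is reductive, then $\vb$ is bounded from below and the smooth vectors of $L^p(Z)$ vanish at infinity \cite{KSS2}.

Motivated by lattice counting \cite{KSS1}, Kr\"otz, Sayag and Schlichtkrull \cite{KSS3} studied the reverse inequality. For $1\le p'<p<\infty$ it reads
\begin{equation}\label{expect}\|f\|_p\le C\|f\|_{\infty;l}\qquad\text{for all eigenfunctions }f\in L^{p'}(Z),\end{equation}
with $C$ and $l$ independent of the character. Their main result is (\ref{expect}) for real spherical spaces of wavefront type, with an order $l$ which tends to infinity as $p'\to p$. They asked for an order depending only on $Z$, and for a classification of all $Z$ with $H$ reductive on which (\ref{expect}) holds. The tool behind their proof, the constant term approximation, was later freed from the wavefront hypothesis for tempered functions \cite{DKS}. It remains a tool for real spherical spaces, i.e.\ those on which a minimal parabolic subgroup has an open orbit.

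Our main result is the classification. Let $H$ be reductive, let $\theta$ be a Cartan involution of $G$ which preserves $H$, and let $\gf=\kf+\sfr$ be the Cartan decomposition. The \emph{edge} $\ef$ of $Z$ is the space of all $Y\in\sfr\cap\hf^\perp$ which act by a scalar on $V^H$ for every irreducible algebraic representation $V$ of $G$. It centralizes $\hf$ (see the proof of Lemma \ref{edge lemma}).

\begin{theorem}\label{thmA} Let $H$ be reductive.
\begin{enumerate}
\item If $\ef\ne0$, then no non-zero eigenfunction lies in $L^p(Z)$ with $p<\infty$. If $\ef=0$, then $L^p(Z)$ contains non-zero eigenfunctions for every $p>2$.
\item Let $\ef=0$ and $2<p'<p<\infty$. Then {\rm(\ref{expect})} holds for some $l$ if and only if $Z$ is real spherical.
\item The bound {\rm(\ref{expect})} holds for all $1\le p'<p<\infty$ if and only if $Z$ is real spherical or $\ef\ne0$.
\end{enumerate}
\end{theorem}

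This is an analytic counterpart to the characterization of real spherical spaces by finite multiplicities \cite{KO}. The positive direction holds in a sharper form, and without assuming that $H$ is reductive.

\begin{theorem}\label{thmB} Let $Z$ be real spherical and let $\kappa(Z)$ be the constant in {\rm(\ref{kappa})}. For all $1\le p'<p<\infty$ and $l>\kappa(Z)/p$ there exists $C>0$ such that
$$\|f\|_p+\|\vb^{1/p}f\|_\infty\le C\|f\|_{\infty;l}$$
for all eigenfunctions $f\in L^{p'}(Z)$. If moreover $H$ is reductive, $Z$ is non-compact and $\ef=0$, then there exists $\kappa_0(Z)>0$ such that {\rm(\ref{expect})} fails whenever $2<p'<p$ and $l<\kappa_0(Z)/p$.
\end{theorem}

In particular the single order $l=\kappa(Z)+1$ serves for all $p'<p$. For Riemannian symmetric spaces we can close the gap between the two constants.

\begin{theorem}\label{thmC} Let $G$ be semisimple, let $Z=G/K$ with $K$ maximal compact, and let
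$$\kappa_G=\sum_{\beta>0}\dim\gf^\beta\cdot\operatorname{ht}(\beta),$$
where the sum is over the positive restricted roots. Then {\rm(\ref{expect})} holds for all $1\le p'<p<\infty$ and $l>\kappa_G/p$. It fails for all $2<p'<p<\infty$ and $l<\kappa_G/p$.
\end{theorem}

The number $\kappa_G$ was identified in \cite{BGKKS} as the Sobolev gap of the tempered minimal principal series. That result compares norms on a fixed Harish-Chandra module, and it is closely related to the negative half of Theorem \ref{thmC}. The point of the positive half is its uniformity over all infinitesimal characters. We do not determine the critical order on a general real spherical space, nor the borderline case $l=\kappa_G/p$.

Our approach uses no constant terms. In Section \ref{Sect2} we derive an approximate differential equation along the extremal rays of the compression cone. In Section \ref{Sect3} we turn it into a maximum principle, which gives the upper bound in Theorem \ref{thmB}. Section \ref{Sect4} treats the case $H=K$. In Section \ref{Sect5} we construct $L^p$-eigenfunctions for every $p>2$ on any reductive space with trivial edge, with infinite multiplicity if the space is not real spherical. Section \ref{Sect6} completes the proofs.\footnote{The letters $c$ and $C$ denote positive constants which may change from line to line.}

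\section{Real spherical spaces}\label{Sect2}

In this section and the next, $Z$ is real spherical with base point $z_0=H$.

\subsection{The polar decomposition}
We recall the structure theory from \cite{KKS}, \cite{KK}, \cite{DKS}. Let $P=MAN$ be a minimal parabolic subgroup with $P\cdot z_0$ open. There is a parabolic subgroup $Q=LU\supset P$ with $A\subset L$ such that $\lf_H:=\lf\cap\hf$ equals $\qf\cap\hf$ and contains the sum $\lf_{\rm n}$ of the non-compact simple ideals of $\lf$. We fix an invariant form on $\gf$ which is positive on $\sfr\supset\af$ and negative on $\kf$, and use it to identify $\af$ with $\af^*$. Let $\af_Z$ be the orthocomplement of $\af_H=\af\cap\hf$ in $\af$. It is central in $\lf$ and orthogonal to $\lf_H$.

Let $\Sigma_\uf$ be the set of roots of $\af$ in $\uf$. For $\alpha\in\Sigma_\uf$ and $X_{-\alpha}\in\gf^{-\alpha}$ there are unique $X_{\alpha,\beta}\in\gf^\beta$ $(\beta\in\Sigma_\uf)$ and $X_{\alpha,0}\in\lf\cap\lf_H^\perp\subset\mf+\af$ with
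\begin{equation}\label{graph}X_{-\alpha}+\sum_{\beta\in\Sigma_\uf\cup\{0\}}X_{\alpha,\beta}\in\hf\,.\end{equation}
The set $\Mc$ of all $\alpha+\beta$ for which some $X_{\alpha,\beta}$ is non-zero lies in $\af_Z$. It generates a simplicial cone, and we fix linearly independent generators $S$ of this cone with $\Mc\subset\N_0[S]$. The compression cone is $\af_Z^-=\{X\in\af_Z\mid\sigma(X)\le0\text{ for all }\sigma\in S\}$, and $\af_{Z,E}=\af_Z^-\cap(-\af_Z^-)$. There are a compact set $\Omega\subset G$ and a set $\Wc\subset G$ of representatives for the finitely many open $P$-orbits such that
\begin{equation}\label{polar}Z=\Omega A_Z^-\Wc\cdot z_0,\qquad\Wc\subset\exp(i\af_Z)H_\C\,.\end{equation}
According to \cite{KKSS}, the half sum $\rho_\uf$ of the roots in $\uf$ lies in $\af_Z$, and
\begin{equation}\label{vbound}\vb(gaw\cdot z_0)\asymp a^{-2\rho_\uf}\qquad(g\in\Omega,\ a\in A_Z^-,\ w\in\Wc).\end{equation}

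Suppose that $\af_{Z,E}=0$. Define $X_\sigma\in\af_Z^-$ by $\tau(X_\sigma)=-\delta_{\sigma\tau}$ for $\sigma,\tau\in S$, and write
\begin{equation}\label{heights}2\rho_\uf=\sum_{\sigma\in S}h_\sigma\,\sigma\,.\end{equation}
The cone $\af_Z^-$ is a fundamental domain for a finite reflection group which is a subquotient of the Weyl group (\cite{KK}, and Theorem 1.1 of \cite{KuS}). Hence $S$ is an obtuse basis. As $\la\rho_\uf,\sigma\ra>0$ for all $\sigma\in S$, all $h_\sigma$ are positive. By (\ref{polar}) and (\ref{vbound}), $\vb$ is then bounded from below and
\begin{equation}\label{integrable}\int_Z\vb(z)^{-s}\,dz<\infty\qquad(s>1).\end{equation}

For $X\in\af$ let $n(X)$ be the number of its conjugates under the Weyl group of $\gf_\C$, taken with respect to a Cartan subalgebra $\jf\supset\af$. We put $\kappa(Z)=0$ if $\af_{Z,E}\ne0$, and otherwise
\begin{equation}\label{kappa}\kappa(Z)=\sum_{\sigma\in S}h_\sigma\,n(X_\sigma)\,.\end{equation}

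\subsection{A differential equation along rays}
The next lemma is a form of Knop's theorem on invariant differential operators \cite{K1}. Its relevance to non-wavefront spaces was observed by Beuzart-Plessis in his appendix to \cite{DKS}. We give a direct proof with control of the degree.

\begin{lemma}\label{ODE lemma} Let $X\in\af_Z^-$ and $n=n(X)$. There exist $z_1,\dots,z_n\in\Zc(\gf)$ such that
\begin{equation}\label{congruence}X^n+z_1X^{n-1}+\dots+z_n\equiv\sum_\nu D_\nu\mod\U(\gf)\hf\,,\end{equation}
where $\nu$ runs over finitely many elements of $\N_0[S]$ with $\nu(X)<0$, and $D_\nu\in\U(\qf)$ has degree $\le n$ and $\af$-weight $\nu$.
\end{lemma}

\begin{proof} Since $\gf=\qf+\hf$, we can identify $\U(\gf)/\U(\gf)\hf$ with $\U(\qf)/\U(\qf)\lf_H$, compatibly with degrees. The subspace $\Dc$ annihilated by $\lf_H$ inherits an algebra structure from $\U(\qf)$. It contains $\af_Z$ and the class $\bar z$ of every $z\in\Zc(\gf)$. For $u\in\U(\qf)$ the class of $zu=uz$ is $u\bar z$. In particular the elements $\bar z$ commute with each other.

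The adjoint action of $\af$ defines a grading $\Dc=\bigoplus\Dc_\nu$ by weights $\nu\in\N_0[\Sigma_\uf]\cap\af_Z$. We order the weights by a linear form which is positive on $\Sigma_\uf$. The component $\bar z_0$ is the class of the Harish-Chandra projection $z_\lf\in\Zc(\lf)$, defined by $z-z_\lf\in\uf\,\U(\gf)$. For the Casimir element $\Cc$ we obtain from (\ref{graph}) that $\bar\Cc=\bar\Cc_0+\sum_{\mu\in\Mc}\bar\Cc_\mu$. We claim that
\begin{equation}\label{injective}[\bar\Cc_0,E]\ne0\qquad(\nu\ne0,\ 0\ne E\in\Dc_\nu).\end{equation}
Let $\lf'$ be the orthocomplement of $\af_Z$ in $\lf$. Then $\Cc_\lf=q+\Cc'$, where $\Cc'\in\Zc(\lf')$ and $q\in S(\af_Z)$ is quadratic with non-degenerate leading part. View $E$ as a polynomial in $\af_Z$, written on the right, with coefficients in $\U(\lf'+\uf)/\U(\lf'+\uf)\lf_H$. The degree of $[\Cc',E]$ is at most that of $E$. The degree of $[q,E]=E\cdot(q(\,\cdot+\nu)-q)$ is larger by one. This proves (\ref{injective}).

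Next, all weights of $\bar z$ lie in the monoid generated by $\Mc$. Otherwise let $\nu$ be a minimal exception. The $\nu$-component of $[\bar\Cc,\bar z]=0$ is then $[\bar\Cc_0,\bar z_\nu]=0$, contrary to (\ref{injective}). The elements of $\Dc$ with weights in $\N_0[S]$ form a subalgebra. Since $X\in\af_Z^-$, the projection $E\mapsto E'$ to the weights with $\nu(X)=0$ is a homomorphism on it.

The coefficients of $\prod(T-X')$, where $X'$ runs over the conjugates of $X$, are Weyl invariant. The Harish-Chandra isomorphism therefore provides $z_j\in\Zc(\gf)$ of degree $\le j$ with $X^n+\sum_j(z_j)_\lf X^{n-j}=0$. Let $D=X^n+\sum_jX^{n-j}\bar z_j$, which is the class of the left side of (\ref{congruence}). Then $D_0=0$. The element $\bar\Cc'$ commutes with $X$ and with each $\bar z_j'$, hence with $D'$. A non-zero component of $D'$ of minimal weight would commute with $\bar\Cc_0$, contrary to (\ref{injective}). Thus $D'=0$.
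\end{proof}

Let $f$ be an eigenfunction, say $R_zf=\chi(z)f$, and put $P_{X,\chi}(T)=T^n+\sum_j\chi(z_j)T^{n-j}$. Let $w\in\Wc$ and write $w\in t_wH_\C$ as in (\ref{polar}). Conjugation by $t_w$ fixes the left side of (\ref{congruence}) and carries $\hf_\C$ to $\Ad(w)\hf_\C$. With $u\mapsto u^\vee$ the principal anti-automorphism, we obtain for $g\in G$ and $a\in A_Z$
\begin{equation}\label{ODE}P_{X,\chi}(\partial_t)\big|_{t=0}\,f(ga\exp(tX)w\cdot z_0)=\sum_\nu t_w^\nu\,a^\nu\,\big(L_{(\Ad(g)D_\nu)^\vee}f\big)(gaw\cdot z_0)\,.\end{equation}
The operators on the right do not depend on $\chi$.

\begin{lemma}\label{vacuous} If $\af_{Z,E}\ne0$, then no non-zero eigenfunction lies in $L^p(Z)$ with $p<\infty$.
\end{lemma}

\begin{proof} For $0\ne X\in\af_{Z,E}$ the sum in (\ref{ODE}) is empty. Hence $t\mapsto f(uma\exp(tX)w\cdot z_0)$ is an exponential polynomial. The invariant measure on the open orbit $UMA_Zw\cdot z_0$ is $a^{-2\rho_\uf}du\,dm\,da$ (see \cite{KKSS}), and no non-zero exponential polynomial lies in $L^p(\R)$. By Fubini's theorem an eigenfunction in $L^p(Z)$ vanishes on all open orbits.
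\end{proof}

\section{$L^p$ versus $L^\infty$ on a real spherical space}\label{Sect3}

By Lemma \ref{vacuous} we may assume $\af_{Z,E}=0$. For $0\le r\le1$ we set
$$\|f\|_{(r)}=\sup\big\{a^{-2r\rho_\uf}|f(gaw\cdot z_0)|\ \big|\ g\in\Omega,\ a\in A_Z^-,\ w\in\Wc\big\}\asymp\|\vb^rf\|_\infty\,.$$

\subsection{Admissible thresholds}
The following notion records the depth beyond which an eigenfunction of frequency $m$ nearly solves a differential equation with constant coefficients.

\begin{definition}\label{admissible} A family $(d_\sigma)_{\sigma\in S}$ of positive numbers is \emph{admissible} if there exist $k,n\in\N$, $\e>0$, monic polynomials $P_{\sigma,\chi}$ of degree $\le n$, and for each $T>0$ a constant $C_T$, with the following property.

Let $0\le r\le1$ and $m\ge1$. Let $f$ be an eigenfunction with character $\chi$ such that $\|L_uf\|_{(r)}\le m^{\deg u}$ for all monomials $u$ of degree $\le k$. Let $g\in\Omega$, $w\in\Wc$ and $a\in A_Z^-$ with $a^{-\sigma}\ge\max(m^{d_\sigma},e^T)$. Then on $[-T,T]$ the function $\phi(t)=f(ga\exp(tX_\sigma)w\cdot z_0)$ is a sum $\phi_1+\phi_2$ of smooth functions with
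$$|P_{\sigma,\chi}(\partial_t)\phi_1|+|\phi_2|\le C_T\,a^{\e\sigma+2r\rho_\uf}\,.$$
\end{definition}

Note that $a\exp(tX_\sigma)\in A_Z^-$ for $|t|\le T$.

\begin{lemma}\label{general threshold} Every family with $d_\sigma>n(X_\sigma)$ for all $\sigma$ is admissible.
\end{lemma}

\begin{proof} Take $\phi_2=0$ and apply (\ref{ODE}) with $X=X_\sigma$. Every $\nu$ which occurs satisfies $a^\nu\le a^\sigma$ on $A_Z^-$. This gives the bound $C_T\,a^\sigma m^{n(X_\sigma)}a^{2r\rho_\uf}$, and $m\le a^{-\sigma/d_\sigma}$.
\end{proof}

\subsection{A maximum principle}

\begin{prop}\label{max principle} Let $(d_\sigma)$ be admissible, let $1\le p'<p<\infty$, and let $l>\frac1p\sum_\sigma h_\sigma d_\sigma$. Then there exist $r_1>1/p$ and $C>0$ such that
$$\|f\|_{(r_1)}\le C\|f\|_{\infty;l}$$
for all eigenfunctions $f\in L^{p'}(Z)$.
\end{prop}

\begin{proof} Put $\kappa=\sum h_\sigma d_\sigma$ and choose $1/p<r_1<r_2\le1/p'$ with $\kappa r_2<l$. Convolution with an approximate identity in $C_c^\infty(G)$ preserves eigenfunctions and is uniformly bounded for $\|\cdot\|_{\infty;l}$. In view of (\ref{ISL}) we may therefore assume that $\|f\|_{(r_2)}<\infty$.

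Let $\chi$ be the character of $f$. By the pigeonhole principle there are $\delta>0$, independent of $\chi$, and $r=r(\chi)\in[r_1,r_2]$ such that
$$|\re\zeta+rh_\sigma|\ge\delta$$
for all $\sigma$ and all roots $\zeta$ of $P_{\sigma,\chi}$. Let $T=T(n,\delta)$ be as in Lemma \ref{three intervals} below.

Choose $\varphi\in C_c^\infty(\gf)$ with small support, integral one, and vanishing moments of orders $1,\dots,\lceil l\rceil$. Set $S_mf=\int_\gf\varphi(Y)L_{\exp(Y/m)}f\,dY$. Taylor's formula gives $\|f-S_mf\|_\infty\le Cm^{-l}\|f\|_{\infty;l}$. Put $f_1=S_1f$ and $f_m=S_mf-S_{m/2}f$ for $m=2,4,8,\dots$. Then $f=\sum f_m$, each $f_m$ is an eigenfunction with character $\chi$, and
\begin{equation}\label{LP}\|f_m\|_\infty\le Cm^{-l}\|f\|_{\infty;l},\qquad\|L_uf_m\|_{(r)}\le C_u\,m^{\deg u}\|f\|_{(r)}\,.\end{equation}
The second bound holds because $L_uf_m$ is the convolution of $f$ with a kernel of $L^1$-norm $O(m^{\deg u})$ which is supported in a fixed compact set.

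Let $R\ge e^T$, to be chosen, and consider a point $z=gaw\cdot z_0$ as in (\ref{polar}). If $a^{-\sigma}\le Rm^{d_\sigma}$ for all $\sigma$, then (\ref{heights}) gives
$$a^{-2r\rho_\uf}|f_m(z)|\le C_R\,m^{\kappa r_2}\|f_m\|_\infty\,.$$
Otherwise $a^{-\sigma}>Rm^{d_\sigma}$ for some $\sigma$. The function
$$t\mapsto a^{-2r\rho_\uf}e^{rh_\sigma t}f_m(ga\exp(tX_\sigma)w\cdot z_0)$$
is bounded by $\|f_m\|_{(r)}$ on $[-T,T]$. By (\ref{LP}) and admissibility, Lemma \ref{three intervals} applies to it with the polynomial $P_{\sigma,\chi}(\,\cdot-rh_\sigma)$ and yields
$$a^{-2r\rho_\uf}|f_m(z)|\le\tfrac12\|f_m\|_{(r)}+C(Rm^{d_\sigma})^{-\e}\|f\|_{(r)}\,.$$
We take the supremum over $z$ and absorb the term $\frac12\|f_m\|_{(r)}$, which is finite. With $\e'=\e\min d_\sigma$ this gives
$$\|f_m\|_{(r)}\le C_R\,m^{\kappa r_2-l}\|f\|_{\infty;l}+CR^{-\e}m^{-\e'}\|f\|_{(r)}\,,$$
where $C$ does not depend on $R$. Summing over $m$ and choosing $R$ large, we obtain $\|f\|_{(r)}\le C\|f\|_{\infty;l}+\frac12\|f\|_{(r)}$. Since $\|f\|_{(r_1)}\le\|f\|_{(r)}<\infty$, the proof is complete.
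\end{proof}

The lemma just used is an elementary three-interval inequality of the kind familiar from \cite{Si}. What matters here is its uniformity in the polynomial.

\begin{lemma}\label{three intervals} Given $n\in\N$ and $\delta>0$ there exist $T,C>0$ with the following property. If $P$ is monic of degree $\le n$, all its roots satisfy $|\re\zeta|\ge\delta$, and $\phi=\phi_1+\phi_2$ on $[-T,T]$, then
$$|\phi(0)|\le\tfrac12\sup|\phi|+C\sup\big(|P(\partial_t)\phi_1|+|\phi_2|\big)\,.$$
\end{lemma}

\begin{proof} Choose $T_0\ge1$ with $(1+e^{-\delta T_0})^n\le\frac32$ and let $T=nT_0$. For a root $\zeta$ let $h=\pm T_0$ have the sign opposite to that of $\re\zeta$, and put
$$\Pi_\zeta\phi(t)=\phi(t)-e^{h\zeta}\phi(t-h)=\int_0^he^{s\zeta}(\phi'-\zeta\phi)(t-s)\,ds\,.$$
Let $\Pi$ be the product of the $\Pi_\zeta$ over all roots, with multiplicity. The first expression gives $|\phi(0)-\Pi\phi(0)|\le\frac12\sup|\phi|$ and $|\Pi\phi_2(0)|\le2^n\sup|\phi_2|$. The second gives $|\Pi\phi_1(0)|\le T_0^n\sup|P(\partial_t)\phi_1|$.
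\end{proof}

By (\ref{integrable}) we have $\|f\|_p+\|\vb^{1/p}f\|_\infty\le C\|f\|_{(r_1)}$. Thus Lemma \ref{general threshold} and Proposition \ref{max principle} prove the first assertion of Theorem \ref{thmB}.

\section{The critical order in case $H=K$}\label{Sect4}

Let $G$ be semisimple and $Z=G/K$. Then $Q=P$, $\af_Z=\af$ and $\rho_\uf=\rho$. We take $\Omega=K$, $\Wc=\{1\}$, and for $S$ the set of simple roots, so that $\sum h_\alpha=\kappa_G$. Theorem \ref{thmC} follows from Proposition \ref{max principle} and the two propositions below.

\subsection{The upper bound}
We use a quantitative form of the lemma of Casselman and Osborne \cite{CO}. Polynomial losses in the character are removed by iterating it.

\begin{prop}\label{K threshold} Every family with $d_\alpha>1$ for all $\alpha$ is admissible.
\end{prop}

\begin{proof} Fix $\alpha\in S$. Let $\lf_\alpha$ be the centralizer of $X_\alpha$ and let $\uf_\alpha$ be the sum of the $\gf^\beta$ with $\beta(X_\alpha)<0$. Let $E\subset\bigwedge\gf_\C$ be the irreducible representation generated by a unit vector $e$ in the top exterior power of $\theta(\uf_\alpha)$. On $E$ the elements of $\kf$ are skew and those of $\sfr$ are Hermitian. The functional $e^*=\la\,\cdot\,,e\ra$ satisfies $e^*Y=0$ for $Y\in\uf_\alpha$ and $e^*Y=\la X,Y\ra e^*$ for $Y\in\lf_\alpha$, where $X$ is a positive multiple of $X_\alpha$. It suffices to verify Definition \ref{admissible} with $X$ in place of $X_\alpha$.

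Let $\Vc$ be the space of bounded, smooth, right $K$-finite functions $v$ on $G$ with $R_zv=\chi(z)v$. By elliptic regularity it is stable under right derivatives. On $\Vc\otimes E$ consider $\MM=\sum R_{Y_i}\otimes Y^i$, where $(Y_i)$ and $(Y^i)$ are dual bases of $\gf$. Up to an additive constant, $2\MM$ is the Casimir operator of the tensor product. By Kostant's theorem (\cite{Ko}, Theorem 5.1) it is annihilated by a monic polynomial $Q_\chi$ of degree $\dim E$. Thus $e^{s\MM}$ is a polynomial in $\MM$ of degree $<\dim E$, and $Q_\chi(\partial_s)e^{s\MM}=0$.

Let $(U_j)$ be a basis of $\uf_\alpha$ consisting of root vectors, with roots $\beta_j$, and let $(U^j)$ be the dual basis of $\theta(\uf_\alpha)$. Then $e^*\MM=R_Xe^*+\sum_jR_{U_j}e^*U^j$. Define operators on $\Vc$ by
$$A(s)v=e^*e^{s\MM}(v\otimes e),\qquad B_j(s)v=-e^*U^je^{s\MM}(v\otimes e)\,.$$
They are right derivatives with coefficients depending on $s$ and $\chi$. We have $A(0)=1$ and $A'(s)=R_XA(s)-\sum_jR_{U_j}B_j(s)$. For $\mathsf r(t)=R_{\exp tX}$, Duhamel's formula gives
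\begin{equation}\label{Duhamel}\mathsf r(t)=A(t)+\sum_jR_{U_j}\int_0^te^{(t-s)\beta_j(X)}\,\mathsf r(t-s)B_j(s)\,ds\,.\end{equation}

Let $f,m,r,g,a$ be as in Definition \ref{admissible}, with $k$ to be chosen. We substitute (\ref{Duhamel}) into itself until the terms containing $\mathsf r$ have $k$ factors $R_{U_j}$. Then we apply the result to $f$ and evaluate at $ga$. The terms without $\mathsf r$ are convolutions of at most $k$ exponential polynomials, each annihilated by a shift of $Q_\chi$. Their sum $\phi_1$ is therefore annihilated by a monic polynomial $P_{\alpha,\chi}$ whose degree is bounded in terms of $k$.

The remainder $\phi_2$ is a finite sum of integrals, over bounded sets and with bounded coefficients, of terms
\begin{align*}&\big(R_{U_{j_1}\cdots U_{j_k}}\mathsf r(s_0)B_{j_k}(s_k)\cdots B_{j_1}(s_1)f\big)(ga)\\
&\qquad=a^{\beta_{j_1}+\dots+\beta_{j_k}}\big(B_{j_k}(s_k)\cdots B_{j_1}(s_1)L_uf\big)(ga\exp s_0X)\,.\end{align*}
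Here $|s_i|\le T$ and $u=(\Ad(g)U_{j_1}\cdots U_{j_k})^\vee$. Note that $a^{\beta_j}\le a^\alpha$.

To estimate these terms, put $g_1=ga\exp s_0X$ and equip $\Vc$ with the norm
$$\|v\|^2=\int_G|v(g_1x)|^2\varpi(x)\,dx,\qquad\varpi(x)=\|\Ad x\|_{\rm HS}^{-n_0}\,.$$
For large $n_0$ we have $\|L_uf\|\le Cm^ka^{2r\rho}$. All functions which occur are right derivatives of $L_uf$ of order $\le k\dim E$. Their $K$-types thus lie in a finite set independent of $\chi$, and on them the part of $\MM$ which comes from $\kf$ is uniformly bounded. For $Y\in\sfr$ and an $E$-valued function $v$, integration by parts gives
$$2\re\int\la YR_Yv,v\ra\,\varpi=-\int\la Yv,v\ra\,R_Y\varpi=O(\|v\|^2)\,.$$
Hence $|\partial_s\|e^{s\MM}(v\otimes e)\|^2|\le C\|e^{s\MM}(v\otimes e)\|^2$, and each $B_j(s)$ is bounded on the functions in question, uniformly in $\chi$.

On these functions the right Laplacian of $G$ differs from the scalar $\chi(\Cc)$ by a bounded operator. The local Sobolev inequality thus gives $|v(g_1)|\le C(1+|\chi(\Cc)|)^{\dim G}\|v\|$, with an exponent independent of $k$. Altogether,
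$$|\phi_2|\le C_T\,(ma^\alpha)^k(1+|\chi(\Cc)|)^{\dim G}a^{2r\rho}\,.$$
We have $ma^\alpha\le a^{(1-1/d_\alpha)\alpha}$. Choose $k$ with $k(1-1/d_\alpha)\ge3\dim G+1$. If $|\chi(\Cc)|\le a^{-3\alpha}$, then $|\phi_2|\le C_Ta^{\alpha+2r\rho}$, as required. If $|\chi(\Cc)|>a^{-3\alpha}$, then $f=\chi(\Cc)^{-1}L_\Cc f$ shows that $|\phi|\le C_Tm^2a^{3\alpha+2r\rho}\le C_Ta^{\alpha+2r\rho}$, and we take $\phi_1=0$ instead.
\end{proof}

\subsection{The lower bound}

\begin{prop} If $2<p'<p$ and $l<\kappa_G/p$, then {\rm(\ref{expect})} fails, even for one fixed character.
\end{prop}

\begin{proof} Fix $0<\vartheta<1-2/p'$ and put $\lambda=\vartheta\rho$, $\nu=\rho-\lambda$. Define $\mathsf p(\bar nak)=a^{-\rho-\lambda}$ on $G=\oline NAK$, and for $b\in C_c^\infty(N)$ let
$$f_b(gK)=\int_Nb(n)\,\mathsf p(n^{-1}g)\,dn\,.$$
We use standard facts on this Poisson transform \cite{He}. The function $f_b$ is an eigenfunction whose character depends only on $\lambda$. We have $L_uf_b=f_{\pi(u)b}$, where $\pi(u)$ is a differential operator on $N$ of order $\le\deg u$. The function $\mathsf p$ is integrable on $N$, and
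\begin{equation}\label{Poisson}f_b(naK)=a^\nu\int_Nb(nan'a^{-1})\,\mathsf p(n'^{-1})\,dn'\,.\end{equation}
Moreover $|R_{u'}\mathsf p|\le C_{u'}\mathsf p$, and the spherical function with parameter $\lambda$ is $O(a^\nu)$ on $A^-$. Hence, for $b$ supported in a fixed compact set,
\begin{equation}\label{Poisson bound}|R_{u'}f_b(ga)|\le C_{u'}\|b\|_\infty\,a^\nu\qquad(g\in K,\ a\in A^-).\end{equation}
In particular $f_b\in L^{p'}(Z)$.

Let $m$ be large and define $a_m\in A^-$ by $a_m^\alpha=1/m$ for all $\alpha\in S$. Then $a_m^{-2\rho}=m^{\kappa_G}$. Fix $\beta\in C_c^\infty(\nf)$ with $0\le\beta\le1$, supported in the open ball of radius $\frac12$ and equal to $1$ on the ball of radius $\frac14$. Let $y_1,\dots,y_D$ be $1$-separated points in the ball of radius $m$ in $\nf$, with $D\asymp m^{\dim N}$. For $c\in[-1,1]^D$ put
$$b(n)=\sum_jc_j\,\beta(m\log n-y_j)\,.$$
Then $\|\pi(u)b\|_\infty\le C_um^{\deg u}$. Fix $0<\e<1$. We shall choose $c$ such that $f_b$ is negligible on the sets
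$$\mathcal R_\alpha=K\{a\in A^-\mid a^\alpha\ge m^{\e-1},\ a^\nu\ge a_m^\nu\}\cdot z_0\qquad(\alpha\in S).$$

Let $0\ne Y\in\kf\cap(\gf^\alpha+\gf^{-\alpha})$. Cover $K/M$ by finitely many bounded charts of the form $(y,t)\mapsto s(y)\exp(tY)M$ with $y\in\R^{\dim N-1}$ and $s(y)\in K$. Consider $L_uf_b(s(y)\exp(tY)\exp(X)K)$ as a function of $(y,t,X)$. Derivatives in $y$ are left derivatives, while those in $t$ and $X$ are right derivatives along $e^{-\ad X}Y$ and $\af$. By (\ref{Poisson bound}), on $\mathcal R_\alpha$ and at bounded distance from it in $X$, each derivative in $y$, $t$, $X$ costs at most a factor $Cm$, $Cm^{1-\e}$, $C$, respectively.

Let $\delta=\e/(2\dim Z)$. As $|X|\le C\log m$ on $\mathcal R_\alpha$, this set is covered by $O(m^{\dim N-\e/2}(\log m)^{\dim A})$ boxes with sides $m^{-1-\delta}$, $m^{\e-1-\delta}$, $m^{-\delta}$ in the three groups of variables. Fix an integer $J\ge\kappa_G/\delta$. We require that $L_uf_b$ vanish to order $J$ at the center of each box, for all $\alpha$ and all monomials $u$ of degree $\le\lceil l\rceil$. These are $o(D)$ real linear conditions on $c$. Let $c$ be an extreme point of the set of solutions in $[-1,1]^D$. Then $|c_j|=1$ for all but $o(D)$ indices.

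By Taylor's formula, $|L_uf_b|\le Cm^{\deg u-\delta J}\le Cm^{\deg u}a_m^\nu$ on each $\mathcal R_\alpha$. Outside these sets we have $a^\nu\le a_m^{(1-\e)\nu}\le m^{\e\kappa_G}a_m^\nu$, and (\ref{Poisson bound}) applies. Hence
$$\|f_b\|_{\infty;l}\le Cm^{l+\e\kappa_G}\,a_m^\nu\,.$$

For a lower bound choose a compact set $N_1\subset N$ which carries three quarters of the mass of $\mathsf p(n^{-1})\,dn$. Fix a ball $A_1$ sufficiently deep in $A^-$. For $a\in a_mA_1$ and $|m\log n-y_j|\le\frac18$ we then have $b(nan'a^{-1})=c_j$ for all $n'\in N_1$. If $|c_j|=1$, then (\ref{Poisson}) gives $|f_b(naK)|\ge C^{-1}a_m^\nu$. These $n$ fill a subset of $N$ of measure bounded from below, and the invariant measure is $a^{-2\rho}dn\,da$. Therefore
$$\|f_b\|_p\ge C^{-1}m^{\kappa_G/p}\,a_m^\nu\,.$$
This contradicts (\ref{expect}) if $\e$ is small and $m\to\infty$.
\end{proof}

\begin{rmk} For $p>2$ and $G$ non-compact one cannot allow $p'=p$ in (\ref{expect}). The spherical functions with parameter $\vartheta\rho$, $0<\vartheta<1-2/p$, lie in $L^p(G/K)$ and have uniformly bounded $L^\infty$-Sobolev norms. Their $L^p$-norms tend to infinity as $\vartheta\to1-2/p$.
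\end{rmk}

\section{Eigenfunctions on a reductive homogeneous space}\label{Sect5}

From now on $H$ is reductive and $\theta$-stable, and $Z$ need not be real spherical. By the Mostow decomposition (see the appendix to \cite{KSS3}), every $z\in Z$ has the form $k\exp(Y)\cdot z_0$ with $k\in K$ and $Y\in\sfr\cap\hf^\perp$, and $|z|:=|Y|$ is a well-defined proper function. If $Z$ is compact, then $\sfr\subset\hf$, so $Z$ is real spherical, and the constants lie in $L^p(Z)$. We assume that $Z$ is non-compact.

The space $Z$ is open and closed in the set of real points of a smooth irreducible affine variety. Its ring $\R[Z]$ of regular functions is spanned by the matrix coefficients $gH\mapsto\la gv,u\ra$, where $V$ is an irreducible real representation, $u\in V$ and $v\in V^H$. We give each $V$ an inner product with $g^*=\theta(g)^{-1}$. For $0\ne v\in V^H$ we put
$$\Phi_v(gH)=\|gv\|\,.$$

\subsection{The edge}

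\begin{lemma}\label{edge lemma}
\begin{enumerate}
\item If $\ef=0$, then every finite list of such vectors can be enlarged to a finite list $(v_i)$ with $\prod\Phi_{v_i}(z)\ge ce^{c|z|}$.
\item If $\ef\ne0$, then no non-zero eigenfunction lies in $L^p(Z)$ with $p<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof} (1) With $v$, the dual vector $v^*=\la\,\cdot\,,v\ra$ is $H$-fixed as well, and
$$\log\big(\Phi_v\Phi_{v^*}(k\exp(tY)\cdot z_0)/\|v\|^2\big)=\log\big(\|e^{tY}v\|\,\|e^{-tY}v\|/\|v\|^2\big)\,.$$
This is a non-negative convex function of $t$ which vanishes at $t=0$. It is positive at $t=1$ unless $v$ is an eigenvector of $Y$. Since $\ef=0$ and the unit sphere in $\sfr\cap\hf^\perp$ is compact, a finite sum of such functions is $\ge c$ for $t=|Y|=1$. By convexity it is $\ge ct$ for $t\ge1$. We add these vectors to the list, and then add all duals.

(2) Let $0\ne Y\in\ef$. Right translation by $\exp(tY)$ acts by a scalar on each isotypic component of $\R[Z]\subset\R[G]$. As $\R[Z]$ separates points, $\exp(tY)$ normalizes $H$. Moreover $[Y,\hf]\subset\hf\cap\hf^\perp=0$. We obtain a measure preserving flow on $Z$, all of whose orbits tend to infinity.

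The derivation $R_Y$ acts on the isotypic component of $\C[Z]$ of highest weight $\Lambda$ by a scalar $\ell(\Lambda)$. A product of highest weight vectors is non-zero, so $\ell$ is additive and extends to a linear form. As in the proof of Lemma \ref{ODE lemma}, there are $z_j\in\Zc(\gf)$ such that $R_Y^n+\sum_jL_{z_j}R_Y^{n-j}$ annihilates $\C[Z]$. This differential operator on $Z$ is then zero.

Hence the translates under the flow of an eigenfunction $0\ne f\in L^p(Z)$ span a finite dimensional subspace of $L^p(Z)$. An eigenvector $f'$ of the flow in this space defines a finite invariant measure $|f'|^pdz$. This contradicts Poincar\'e recurrence.
\end{proof}

\subsection{Geometry at infinity}
For the rest of this section let $\ef=0$. Let $G=KAN$ be an Iwasawa decomposition, and define $\ab(g)\in\af$ by $g\in K\exp(\ab(g))N$. It is now convenient to work in the positive chamber.

For $V$ irreducible let $\omega_V$ be the highest $\af$-weight, and let $\pi_V$ be the orthogonal projection onto its weight space. For $0\ne v\in V^H$ put $F_v(gH)=\|\pi_V(gv)\|$. For a unit vector $u\in V$, the analytic function $k\mapsto\|\pi_V(ku)\|^2$ vanishes identically on no component of $K$, because $V$ is irreducible. These functions form a compact family in a finite dimensional space, so a small negative power of them has uniformly bounded integral. That is, for some $s_0>0$,
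\begin{equation}\label{Remez}\int_KF_v(kz)^{-s_0}\,dk\le C\,\Phi_v(z)^{-s_0}\qquad(z\in Z).\end{equation}

Let $\cf\subset\af$ be the span of the $\omega_V$ with $V^H\ne0$. Let $L$ be its centralizer and $LU$ the corresponding standard parabolic subgroup. For such $V$ the highest weight space equals $V^U$, and $\lf_{\rm n}$ acts trivially on it. Thus $F_v$ is invariant under $M\oline U$, and $F_v(az)=a^{\omega_V}F_v(z)$. We have $U\ne\{1\}$, since otherwise $\sfr$ would act by scalars on all these $V$, and $\ef=\sfr\cap\hf^\perp\ne0$.

We recall Knop's construction of a slice (\cite{K2}, \cite{KKS}). Choose $v_1,\dots,v_d$ whose weights $\omega_1,\dots,\omega_d$ form a basis of $\cf$. Let $F=\prod_{i\le d}F_{v_i}^2\in\R[Z]$, which has weight $\omega=2\sum\omega_i$. On $Z^\circ=\{F\ne0\}$ define
$$\mu(z)(Y)=\partial_t|_{t=0}\log F(\exp(tY)z)\qquad(Y\in\gf).$$
Then $\mu$ is an $L\oline U$-equivariant regular map to $\omega+\oline\uf\subset\gf\simeq\gf^*$, and $\oline U$ acts simply transitively on $\omega+\oline\uf$. With $\Sc=\mu^{-1}(\omega)$ we obtain
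$$Z^\circ\simeq\oline U\times\Sc,\qquad\R[\Sc]=\R[Z]^{\oline U}[F^{-1}]\,.$$
The ring $\R[Z]^{\oline U}$ is spanned by the coordinates of the maps $gH\mapsto\pi_V(gv)$. In particular the orthocomplement of $\cf$ in $\af$ acts trivially on $\Sc$. The invariant measure on $Z^\circ$ is a product $d\bar u\,dx$, and it follows that $\rho_\uf\in\cf$. The vector $\rho_\lf=\rho-\rho_\uf$ is orthogonal to $\cf$. For $\oline U_1\subset\oline U$, $\Kc\subset\Sc$ and $X\in\cf$ we have
\begin{equation}\label{scaling}\vol(\oline U_1\exp(X)\Kc)=e^{2\rho(X)}\vol(\oline U_1\Kc)\,.\end{equation}

We extend $v_1,\dots,v_d$ to a list $v_1,\dots,v_n$, with associated $\omega_i,\pi_i,\Phi_i,F_i$, such that:
\begin{enumerate}
\item[(a)] $\R[\Sc]$ is generated by $F^{-1}$ and the coordinates of the $\pi_i(gv_i)$.
\item[(b)] If $Z$ is not real spherical, then $\omega_i=\omega_j$ and $F_i^2/F_j^2$ is non-constant for some $i,j$.
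\item[(c)] $\prod\Phi_i(z)\ge ce^{c|z|}$.
\end{enumerate}
For (a) note that $\R[\Sc]$ is finitely generated. For (b) we use the criterion in \cite{KKS}, Section 3.1: if $Z$ is not real spherical, then $\R[Z]$ contains two non-proportional semi-invariants of $MA\oline N$ with the same weight. Their absolute values are of the form $F_v$. Finally (c) is Lemma \ref{edge lemma}.

Define $K$-invariant maps $X(\cdot):Z\to\cf$ and $y:Z\to\R^n$ by
$$\log\Phi_i(z)=\omega_i(X(z))+y_i(z),\qquad y_1=\dots=y_d=0\,.$$
On $\Sc'=\{x\in\Sc\mid\prod F_i(x)\ne0\}$ define $X^\circ$ and $y^\circ$ in the same way from the $F_i$. By (b), the set $y^\circ(\Sc')$ is infinite if $Z$ is not real spherical. Given a compact set $\Yc\subset\R^n$, we put for $X\in\cf$
$$Z(X)=\{z\in Z\mid |X(z)-X|\le1,\ y(z)\in\Yc\}\,.$$

\begin{lemma}\label{geometry}
\begin{enumerate}
\item There are compact sets $\oline U_1\subset\oline U$ and $\Kc\subset\Sc'$, depending on $\Yc$, such that for all $X\in\cf$
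$$Z(X)\subset K\oline U_1\exp(X)\Kc,\qquad\vol Z(X)\le Ce^{2\rho(X)}\,.$$
\item Let $\Gamma\subset\cf$ be a closed cone such that all roots of $\uf$ are positive on $\Gamma\setminus\{0\}$. There exists $c_0=c_0(\Gamma)>0$ such that
$$\log\Phi_i(g\exp(X)x)=\omega_i(\ab(g)+X)+\log F_i(x)+O(e^{-c_0|X|})\,,$$
uniformly for $X\in\Gamma$ and for $g$ and $x$ in compact subsets of $G$ and $\Sc'$.
\end{enumerate}
\end{lemma}

\begin{proof} (1) Let $z\in Z(X)$. By (\ref{Remez}), for $k$ in a subset of $K$ of measure $\ge\frac12$ we have $F_i(kz)\asymp\Phi_i(z)\asymp e^{\omega_i(X)}$ for all $i$. For such $k$ the element $\mu(kz)$ is bounded, since $|\mu|\le C\sum_{i\le d}\Phi_i/F_i$. Hence $kz=\bar u\exp(X)x$ with $\bar u$ bounded, $x\in\Sc$ and $F_i(x)\asymp1$. By (a), $x$ lies in a fixed compact subset of $\Sc'$. This proves the inclusion. By Fubini's theorem it also gives $\vol Z(X)\le2\vol(\oline U_1\exp(X)\Kc)$, and (\ref{scaling}) applies.

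(2) Write $x=g_xH$ with $g_x$ bounded. Then $\exp(X)g_xv_i=e^{\omega_i(X)}(\pi_i(g_xv_i)+O(e^{-c_0|X|}))$. Moreover $\|gu\|=e^{\omega_i(\ab(g))}\|u\|$ for $u$ in the highest weight space.
\end{proof}

\subsection{Weighted spaces}
Fix $p>2$ and put $\vartheta=1-2/p$. Let $s>0$ be so small that (\ref{Remez}) holds for all $v_i$ with exponent $2ns$, and that all roots of $\uf$ are positive on
$$\xi=\rho_\uf-s\sum_{i\le n}\omega_i\in\cf\,.$$
For $\eta\in\cf$ close to $\xi$ we define
$$W_\eta(z)=e^{(\eta-\xi)(X(z))}\prod_i\Phi_i(z)^{-s}=\prod_i\Phi_i(z)^{-s_i}\,.$$
Here $0<s_i<2s$ and $\sum s_i\omega_i=\rho_\uf-\eta$. By (c) we have $W_\eta(z)\le Ce^{-c|z|}$, and on $Z(X)$ we have $W_\eta\asymp e^{(\eta-\rho)(X)}$. For $Y\in\af$ the inequality $\Phi_i(\exp(Y)kz)\ge e^{\omega_i(Y)}F_i(kz)$, together with (\ref{Remez}) and H\"older's inequality, yields
\begin{equation}\label{contraction}\int_KW_\eta(\exp(Y)kz)\,dk\le Ce^{(\eta-\rho_\uf)(Y)}W_\eta(z)\,.\end{equation}
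This is a contraction inequality in the style of \cite{EMM}. We consider the Banach spaces
$$E_\eta=W_\eta^\vartheta\cdot L^p(Z)\subset L^p(Z)\,.$$

For $\varphi\in C_c^\infty(K\backslash G/K)$ and $\lambda\in\af_\C$ set
$$T_\varphi f(z)=\int_G\varphi(g)f(gz)\,dg,\qquad\hat\varphi(\lambda)=\int_G\varphi(g)e^{(\lambda-\rho)(\ab(g))}\,dg\,.$$
The operators $T_\varphi$ commute, and they are bounded on each $E_\eta$. We use the Paley--Wiener and Plancherel theorems for the spherical transform $\varphi\mapsto\hat\varphi$, see \cite{He}, Chapter IV.

\begin{lemma}\label{radius} Let $\eta_1,\dots,\eta_J$ be close to $\xi$, with $|\eta_j|<|\xi|$. For sufficiently large $\tau>0$ and
$$\lambda=\rho_\lf+(1+i\tau)\vartheta\xi$$
there exists $\varphi$ such that $\hat\varphi(\lambda)=1$ and $T_\varphi$ has spectral radius $<1$ on each $E_{\eta_j}$.
\end{lemma}

\begin{proof} Let $\eta=\eta_j$. We first show that the spectral radius of any $T_\varphi$ on $W_\eta L^\infty(Z)$ is at most
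\begin{equation}\label{spectrum}\sup\{|\hat\varphi(\rho_\lf+\zeta)|\mid\zeta\in\cf_\C,\ |\re\zeta|\le|\eta|\}\,.\end{equation}
Consider the commutative Banach algebra generated by the $T_\varphi$ on this space. A character which does not vanish on all $T_\varphi$ has the form $T_\varphi\mapsto\hat\varphi(\mu)$ with $\mu\in\af_\C$.

Suppose that $\hat\varphi$ vanishes on $\rho+\cf_\C$. On a representation $V$, the operator $\int\varphi(g)g\,dg$ is $\hat\varphi(\rho+\omega_V)$ times the projection onto $V^K$. Hence $T_\varphi$ annihilates $\R[Z]$, and by density $T_\varphi=0$. Since $\hat\varphi$ may be multiplied by any Weyl invariant polynomial, $\mu$ must be conjugate to some $\rho_\lf+\zeta$ with $\zeta\in\cf_\C$.

If $\varphi$ is supported in the ball of radius $R$, then (\ref{contraction}) and the Cauchy--Schwarz inequality in polar coordinates give
$$|\hat\varphi(\mu)|\le\|T_\varphi\|\le C\|\varphi\|_2\,(1+R)^{\dim\af}e^{R|\rho_\lf+\eta|}\,.$$
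Fix $\varphi_0$ with $\hat\varphi_0(\mu)\ne0$. For $X\in\af$ we apply this bound to the function with transform $\hat\varphi_0\sum_we^{\la w\,\cdot\,,X\ra}$, where $w$ runs over the Weyl group. It is supported in a ball of radius $|X|+C$, and its $L^2$-norm is bounded. Thus
$$\Big|\sum_we^{\la w\mu,X\ra}\Big|\le C(1+|X|)^{\dim\af}e^{|\rho_\lf+\eta||X|}\,.$$
Taking $X=t\re\mu$ with $t\to\infty$, we find $|\re\mu|\le|\rho_\lf+\eta|$, that is, $|\re\zeta|\le|\eta|$. This proves (\ref{spectrum}).

Now let $x(\mu)$ denote either square root of $|\rho|^2-\la\mu,\mu\ra$. For a complex vector $u$ one has $|\im\sqrt{\la u,u\ra}|\le|\im u|$. Since $x(\rho_\lf+\zeta)^2=|\rho_\uf|^2-\la\zeta,\zeta\ra$, we obtain $|\im x|\le|\eta|$ on the set in (\ref{spectrum}). On the other hand $|\im x(\lambda)|\to\vartheta|\xi|$ as $\tau\to\infty$. Fix $\tau$ with $|\im x(\lambda)|>\vartheta\max|\eta_j|$.

Let $h$ be an even Paley--Wiener function with $h(x(\lambda))\ne0$, and define $\varphi_t$ by
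$$\hat\varphi_t(\mu)=\cos(t\,x(\mu))\,h(x(\mu))\,.$$
For positive definite spherical functions $x(\mu)$ is real. Hence $T_{\varphi_t}$ has norm $\le C$ on $L^2(Z)$. By (\ref{spectrum}) its spectral radius on $W_\eta L^\infty(Z)$ is $\le Ce^{t|\eta|}$. The space $E_\eta$ is the complex interpolation space with parameter $\vartheta$ between these two. Interpolating the powers of $T_{\varphi_t}$, we see that its spectral radius on $E_\eta$ is $\le Ce^{t\vartheta|\eta|}$. Since $|\hat\varphi_t(\lambda)|\ge ce^{t|\im x(\lambda)|}$ for large $t$, the function $\varphi=\varphi_t/\hat\varphi_t(\lambda)$ will do.
\end{proof}

\subsection{Construction of eigenfunctions}
We correct an approximate eigenfunction by means of a resolvent, as in Colin de Verdi\`ere's treatment of Eisenstein series \cite{CdV}. A single operator suffices in any rank, because $\xi$ is the only point of the ball of radius $|\xi|$ at which $\la\,\cdot\,,\xi\ra$ is maximal.

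\begin{theorem}\label{existence} Let $\ef=0$ and $p>2$. There exists $\lambda\in\af_\C$ such that
$$\Fc=\{f\in L^p(Z)\mid T_\varphi f=\hat\varphi(\lambda)f\text{ for all }\varphi\}$$
is non-zero. If $Z$ is not real spherical, then $\Fc$ is infinite dimensional. The elements of $\Fc$ are eigenfunctions, and they are smooth vectors of $L^p(Z)$.
\end{theorem}

\begin{proof} The last assertion is clear from $f=T_\varphi f$ for $\hat\varphi(\lambda)=1$.

Let $\Gamma\subset\cf$ be a narrow closed circular cone with axis $\R_{\ge0}\xi$, and let $c_0$ be as in Lemma \ref{geometry}. No unit vector $X\in\partial\Gamma$ is a positive multiple of $\xi$. Hence there are $\eta$ arbitrarily close to $\xi$ with $|\eta|<|\xi|$ and $(\eta-\xi)(X)>0$. By compactness we find $\eta_1,\dots,\eta_J$ as in Lemma \ref{radius} such that
\begin{equation}\label{etas}\max_j(\eta_j-\xi)(X)\ge c|X|\quad(X\in\partial\Gamma),\qquad|\eta_1-\xi|<c_0\,.\end{equation}
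Let $\lambda$ and $T=T_\varphi$ be given by that lemma. The Banach space $\Ec=\sum_jE_{\eta_j}$ is contained in $L^p(Z)$, and $1-T$ is invertible on it.

For $\psi\in C_c^\infty(\R^n)$ define
$$w_\psi(z)=\mathbf 1_\Gamma(X(z))\,e^{(\lambda-\rho)(X(z))}\,\psi(y(z))\,.$$
Note that $\lambda-\rho\in\cf_\C$. By Lemma \ref{geometry}(1) and $\vartheta+2/p=1$, a function on $Z(X)$ which is bounded by $e^{(\vartheta\xi-\rho)(X)}$ has $E_\eta$-norm at most
\begin{equation}\label{cell}Ce^{\vartheta(\xi-\eta)(X)}\,.\end{equation}
Taking $\eta=(1+\e)\xi$ with $\e>0$ small, we see that $w_\psi\in L^p(Z)$.

We claim that for every $\varphi'\in C_c^\infty(K\backslash G/K)$
\begin{equation}\label{error}e:=(T_{\varphi'}-\hat\varphi'(\lambda))w_\psi\in\Ec\,.\end{equation}
For $g$ in a compact set, $X(gz)-X(z)$ and $y(gz)-y(z)$ are bounded. Hence on the support of $e$ the point $y(z)$ lies in a compact set $\Yc$, and $X=X(z)$ lies within a fixed distance $R$ of $\Gamma$. Moreover $|e(z)|\le Ce^{(\vartheta\xi-\rho)(X)}$. By (\ref{etas}) and (\ref{cell}), the part of $e$ on which $X$ is within distance $R$ of $\partial\Gamma$ lies in $\Ec$.

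For the other $z$ we have $X(gz)\in\Gamma$ for all $g\in\supp\varphi'$, if $R$ is large enough. Write $z=g'\exp(X)x$ with $g'\in K\oline U_1$ and $x\in\Kc$. For $g\in\supp\varphi'\cup\{1\}$, Lemma \ref{geometry}(2) gives
$$w_\psi(gz)=e^{(\lambda-\rho)(\ab(gg'))}\,e^{(\lambda-\rho)(X+X^\circ(x))}\,\psi(y^\circ(x))+O\big(e^{(\vartheta\xi-\rho)(X)-c_0|X|}\big)\,.$$
Since
$$\int_G\varphi'(g)e^{(\lambda-\rho)(\ab(gg'))}\,dg=\hat\varphi'(\lambda)e^{(\lambda-\rho)(\ab(g'))},$$
the main terms cancel in $e$. By (\ref{etas}) and (\ref{cell}) the rest lies in $E_{\eta_1}$. This proves (\ref{error}).

Now put
$$f_\psi=w_\psi+(1-T)^{-1}(T-1)w_\psi\ \in\ w_\psi+\Ec\ \subset\ L^p(Z)\,.$$
Then $Tf_\psi=f_\psi$. For any $\varphi'$ the function $(T_{\varphi'}-\hat\varphi'(\lambda))f_\psi$ lies in $\Ec$ by (\ref{error}). It is fixed by $T$, so it is zero. Thus $f_\psi\in\Fc$.

It remains to show that $w_\psi\notin\Ec$ unless $\psi$ vanishes on $y^\circ(\Sc')$. The rank of the linear map $\psi\mapsto f_\psi$ is then at least the cardinality of $y^\circ(\Sc')$ if this set is finite, and infinite otherwise. Let $x_0\in\Sc'$ with $\psi(y^\circ(x_0))\ne0$. After moving $x_0$ by $\exp\cf$ we may assume $X^\circ(x_0)=0$. Take $\Yc=\supp\psi$. For $\bar u$ near $1$, $x$ near $x_0$ and $t$ large, Lemma \ref{geometry}(2) shows that $\bar u\exp(t\xi)x$ lies in $Z(t\xi)$, and that $|\psi\circ y|\ge c$ at this point. By (\ref{scaling}),
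$$\|w_\psi\|_{L^p(Z(t\xi))}\ge c\,e^{t\vartheta\la\xi-\rho,\xi\ra}\,.$$
For an element of $E_{\eta_j}$ the same norm is $O(e^{t\vartheta\la\eta_j-\rho,\xi\ra})$. As $\la\eta_j,\xi\ra<|\xi|^2$ for all $j$, we conclude that $w_\psi\notin\Ec$.
\end{proof}

\section{Completion of the proofs}\label{Sect6}

\subsection{Proof of Theorem \ref{thmA}}
Part (1) follows from Lemma \ref{edge lemma} and Theorem \ref{existence}. For real spherical $Z$ the bound (\ref{expect}) was proved in Section \ref{Sect3}. For (2) and (3) it remains to disprove (\ref{expect}) when $\ef=0$, $2<p'<p$, and $Z$ is not real spherical.

Let $\Fc\subset L^{p'}(Z)$ be the infinite dimensional space given by Theorem \ref{existence}. Its elements vanish at infinity. Since $f=T_\varphi f$ on $\Fc$ for a fixed $\varphi$, we have
\begin{equation}\label{reproducing}\|f\|_{\infty;l}\le C_l\|f\|_\infty\qquad(f\in\Fc,\ l\ge0).\end{equation}
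In particular the unit ball of $(\Fc,\|\cdot\|_\infty)$ is equicontinuous. On any given compact set, some $f\in\Fc$ with $\|f\|_\infty=1$ is as small as we please: take one which vanishes on a fine finite net.

Let $B$ be a symmetric compact neighborhood of $1$. We can thus choose inductively $f_j\in\Fc$, points $z_j$, and compact sets $\emptyset=C_0\subset C_1\subset\cdots$ such that
$$\|f_j\|_\infty=|f_j(z_j)|=1,\qquad|f_j|\le4^{-j}\text{ outside }C_j\setminus C_{j-1},\qquad B^2z_j\subset C_j\,.$$
The sets $Bz_j$ are disjoint. The sum $g_n=f_1+\dots+f_n$ satisfies $\|g_n\|_\infty\le\frac43$ and $|g_n(z_j)|\ge\frac23$ for $j\le n$. By (\ref{reproducing}) we have $|g_n|\ge\frac12$ on $B'z_j$ for a fixed neighborhood $B'\subset B$ of $1$. As $\vb$ is bounded from below, $\|g_n\|_p\ge cn^{1/p}$. But $\|g_n\|_{\infty;l}$ is bounded for every $l$, so (\ref{expect}) fails. \qed

\begin{rmk} The condition $p'>2$ in Theorem \ref{thmA}(2) cannot be relaxed. For $G=\operatorname{SL}(2,\C)$ and $H=\{1\}$ the space $Z$ has trivial edge and is not real spherical. Since $G$ has no discrete series, there is no non-zero bounded eigenfunction in $L^{p'}(Z)$ for $p'\le2$. Hence (\ref{expect}) holds in that range.
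\end{rmk}

\subsection{Proof of the lower bound in Theorem \ref{thmB}}
Let $Z$ be real spherical and non-compact, with $H$ reductive and $\ef=0$, and let $2<p'<p$. Theorem \ref{existence} provides an eigenfunction $f_0\ne0$ which is a smooth vector of $L^{\min(p',3)}(Z)$. By (\ref{ISL}) we have $|L_uf_0|\le C_u\vb^{-1/3}$, and $f_0\in L^{p'}(Z)$.

Lemma \ref{vacuous} shows that $\af_{Z,E}=0$. In the coordinates (\ref{polar}) we therefore have $\log\vb\ge c|\log a|-C$, whereas $\log\Phi_i\le C(1+|\log a|)$. Hence the weight $W=W_\xi$ of Section \ref{Sect5} satisfies $\vb^{-1/3}\le CW$, provided $s$ is small enough in terms of $Z$. Since $W\le Ce^{-c|z|}$, we also have $W\in L^{q_0}(Z)$ for some $q_0<\infty$.

Let $a=\exp(t\rho_\uf)$ with $t$ large, and let $m=\|\Ad a\|=e^{c_2t}$. By (\ref{contraction}),
$$\int_KW(akz)\,dk\le Ce^{-c_1t},\qquad c_1=s\sum_i\la\omega_i,\rho_\uf\ra>0\,.$$
Put $J=\lfloor e^{c_1t}\rfloor$. Choose $k_1,\dots,k_J\in K$ independently and uniformly at random, and set $w_j(z)=W(ak_jz)$ and $w=\sum w_j$. Then $J\,\EE w_1(z)\le C$. For $q\ge q_0$, Rosenthal's inequality for non-negative variables \cite{R} gives
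$$\EE\,w(z)^q\le C_q\big(J\,\EE w_1(z)^q+(J\,\EE w_1(z))^q\big)\le C_q'\,J^{q_0}\,\EE w_1(z)^{q_0}\,.$$
We integrate over $Z$ and fix $k_j$ with $\|w\|_q^q\le C_qJ^{q_0}$. The function $w$ changes by at most a bounded factor on each set $\{\exp(Y)z\mid|Y|\le1/m\}$, and these sets have volume $\ge cm^{-\dim G}$. Given $\e>0$, a large $q$ therefore yields
$$\|w\|_\infty\le C_q(J^{q_0}m^{\dim G})^{1/q}\le Cm^\e\,.$$

For any choice of signs, $f(z)=\sum_j\pm f_0(ak_jz)$ is an eigenfunction in $L^{p'}(Z)$ with $|L_uf|\le C_um^{\deg u}w$. Hence $\|f\|_{\infty;l}\le Cm^{l+\e}$. As $p\ge2$, the average of $|f(z)|^p$ over all signs is at least $\sum_j|f_0(ak_jz)|^p$. Thus $\|f\|_p\ge J^{1/p}\|f_0\|_p$ for suitable signs. Letting $t\to\infty$ and then $\e\to0$, we see that (\ref{expect}) forces $l\ge\kappa_0(Z)/p$ with $\kappa_0(Z)=c_1/c_2$. \qed

\begin{thebibliography}{BGKKS}

\bibitem[B]{B} J. Bernstein, \emph{On the support of Plancherel measure}, J. Geom. Phys. \textbf{5} (1988), 663--710.

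\bibitem[BGKKS]{BGKKS} J. Bernstein, P. Ganguly, B. Kr\"otz, J. Kuit and E. Sayag, \emph{Sobolev gap of Harish-Chandra modules}, arXiv:2510.09370.

\bibitem[CO]{CO} W. Casselman and M. S. Osborne, \emph{The $\nf$-cohomology of representations with an infinitesimal character}, Compos. Math. \textbf{31} (1975), 219--227.

\bibitem[CdV]{CdV} Y. Colin de Verdi\`ere, \emph{Une nouvelle d\'emonstration du prolongement m\'eromorphe des s\'eries d'Eisenstein}, C. R. Acad. Sci. Paris \textbf{293} (1981), 361--363.

\bibitem[DKS]{DKS} P. Delorme, B. Kr\"otz and S. Souaifi, \emph{The constant term of tempered functions on a real spherical space}, with an appendix by R. Beuzart-Plessis, Int. Math. Res. Not. (2022); arXiv:1702.04678.

\bibitem[EMM]{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. \textbf{147} (1998), 93--141.

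\bibitem[He]{He} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem[K1]{K1} F. Knop, \emph{A Harish-Chandra homomorphism for reductive group actions}, Ann. of Math. \textbf{140} (1994), 253--288.

\bibitem[K2]{K2} F. Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. \textbf{116} (1994), 309--328.

\bibitem[KK]{KK} F. Knop and B. Kr\"otz, \emph{Reductive group actions}, arXiv:1604.01005.

\bibitem[KKS]{KKS} F. Knop, B. Kr\"otz and H. Schlichtkrull, \emph{The local structure theorem for real spherical varieties}, Compos. Math. \textbf{151} (2015), 2145--2159.

\bibitem[KKSS]{KKSS} F. Knop, B. Kr\"otz, E. Sayag and H. Schlichtkrull, \emph{Volume growth, temperedness and integrability of matrix coefficients on a real spherical space}, J. Funct. Anal. \textbf{271} (2016), 12--36.

\bibitem[KO]{KO} T. Kobayashi and T. Oshima, \emph{Finite multiplicity theorems for induction and restriction}, Adv. Math. \textbf{248} (2013), 921--944.

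\bibitem[Ko]{Ko} B. Kostant, \emph{On the tensor product of a finite and an infinite dimensional representation}, J. Funct. Anal. \textbf{20} (1975), 257--285.

\bibitem[KSS1]{KSS1} B. Kr\"otz, E. Sayag and H. Schlichtkrull, \emph{The harmonic analysis of lattice counting on real spherical spaces}, Doc. Math. \textbf{21} (2016), 627--660.

\bibitem[KSS2]{KSS2} B. Kr\"otz, E. Sayag and H. Schlichtkrull, \emph{Vanishing at infinity on homogeneous spaces of reductive type}, Compos. Math. \textbf{152} (2016), 1385--1397.

\bibitem[KSS3]{KSS3} B. Kr\"otz, E. Sayag and H. Schlichtkrull, \emph{Geometric counting on wavefront real spherical spaces}, Acta Math. Sin. (Engl. Ser.) \textbf{34} (2018), 488--531.

\bibitem[KuS]{KuS} J. Kuit and E. Sayag, \emph{On the little Weyl group of a real spherical space}, Math. Ann. (2023); arXiv:2006.03516.

\bibitem[R]{R} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. \textbf{8} (1970), 273--303.

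\bibitem[Si]{Si} L. Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. \textbf{118} (1983), 525--571.

\end{thebibliography}

\end{document}
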